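\documentclass[reqno,12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rkhs}{\mathcal{H}}

\title[Random Carleson sequences via the Schur test]{The $0-1$ Law for Random Carleson Sequences via the Schur Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Chalmoukis, Dayan and Lamberti that determines when a random sequence with prescribed radii is almost surely a Carleson sequence for the Hardy space on the polydisc. In place of random matrix theory we use one weighted Schur test, whose row sums are sums of independent scalars between $0$ and $1$. The converse follows from a second moment estimate. The same argument covers the unit ball, and it also proves a conjecture of those authors on Dirichlet-type spaces.
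\end{abstract}
\maketitle

\section{Introduction}

Consider a Hilbert space $\rkhs$ of analytic functions with reproducing kernel $k$, and a sequence $Z=(z_n)_n$ in the underlying domain. Write $\hat k_n:=k_{z_n}/\|k_{z_n}\|$. One calls $Z$ a \emph{Carleson sequence} for $\rkhs$ if, for some finite $C$,
\begin{equation}\label{eqn:CS}\tag{CS}
\sum_n\frac{|f(z_n)|^2}{\|k_{z_n}\|^2}=\sum_n|\langle f,\hat k_n\rangle|^2\le C\|f\|^2,\qquad f\in\rkhs.
\end{equation}
In other words, $(\hat k_n)_n$ is a Bessel system, or equivalently its Gram matrix is bounded on $\ell^2$. We denote the least such $C$ by $C(Z)$, with $C(Z)=\infty$ if there is none.

Our main concern is the Hardy space $H^2_d$ on the polydisc $\D^d$, whose kernel is
\[
s_\lambda(z)=\prod_{i=1}^d\frac1{1-\overline{\lambda^i}z^i},\qquad z,\lambda\in\D^d.
\]
For $d=1$, condition \eqref{eqn:CS} can be checked on Carleson boxes \cite{Carleson62}. For $d\ge2$ products of boxes do not suffice, and the geometry of Carleson sequences remains poorly understood \cite{Carleson74,CD}.

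A complete answer is available when the arguments of the points are random. Fix radii $r_n\in[0,1)^d$, let $(\xi_n)_n$ be independent and uniformly distributed on $\T^d$, and define the \emph{random sequence} $\Lambda=(\lambda_n)_n$ by $\lambda^i_n:=r^i_n\xi^i_n$. For $m\in\N^d$ put $|m|:=m_1+\dots+m_d$ and
\[
A_m:=\{z\in\D^d : 2^{-m_i-1}\le1-|z^i|<2^{-m_i},\ i=1,\dots,d\},\qquad N_m:=\#\{n:\lambda_n\in A_m\},
\]
where a coordinate $z^i=0$ is assigned to $m_i=0$. The numbers $N_m$ are not random.

Rudowicz \cite{Rudowicz} showed for $d=1$ that $\Lambda$ is almost surely Carleson when $\sum_mN_m^22^{-|m|}$ converges, and Dayan, Wick and Wu \cite{DWW} extended this to every $d$. In the disc, Chalmoukis, Hartmann, Kellay and Wick \cite{CHKW} replaced the exponent $2$ by any exponent greater than $1$. The sharp result in all dimensions is due to Chalmoukis, Dayan and Lamberti \cite[Theorem 1.1]{CDL}.

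\begin{thm}\label{thm:polydisc}
For every $d\ge1$ and every random sequence $\Lambda$ in $\D^d$,
\[
\p(\Lambda\text{ is Carleson for }H^2_d)=
\begin{cases}
1&\text{if } N_m\le C2^{(1-\varepsilon)|m|}\text{ for some }\varepsilon,C>0\text{ and all }m,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

The only earlier proof that we know of is the one in \cite{CDL}. For sufficiency, it covers the diagonal of the Gram matrix by overlapping blocks, truncates the kernels to finite dimension, and bounds each block with Tropp's matrix Chernoff inequality \cite{Tropp}. It then reassembles the blocks by the Cotlar--Stein lemma and estimates the remaining entries in Hilbert--Schmidt norm. For necessity, it uses a $0-1$ law for unions of separated sequences, derived from a local limit theorem for random allocations \cite{Kolchin}.

The purpose of this note is to prove Theorem \ref{thm:polydisc} with none of these tools. Put $w_n:=\prod_i(1-r_n^i)$. We apply the Schur test to the whole Gram matrix, with weights $w_n^{1/2-\delta}$ for a small $\delta>0$. Off the diagonal, the $n$-th row sum then consists of independent terms in $[0,1]$, and its mean is $O(w_n^\delta)$. Such a sum exceeds $1/\delta$ with probability $O(w_n)$, which is summable. For necessity we only need clusters of each finite size, and the second moment method provides them. We do not reprove the finer result of \cite{CDL} on unions of a given number of separated sequences.

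Several ingredients have earlier sources. Random Gram matrices were used for this problem in \cite{DWW,CDL}. The scalar Chernoff bound followed by the Borel--Cantelli lemma is the method of \cite[Section 2]{CHKW}, where it is applied to the mass of Carleson boxes in the disc. Powers of the distance to the boundary are classical Schur weights \cite{FR}. Looking for clusters in dyadic cells goes back to Cochran \cite{Cochran} and is also the approach of \cite{CDL}. What we add is the observation that suitably weighted row sums can take the place of Carleson boxes in every dimension.

The method extends to the spaces $D^a_d$, $0<a<1$, with kernel $\prod_i(1-\overline{\lambda^i}z^i)^{a-1}$ on $\D^d$. The next statement was proved for $d=1$ in \cite{CHKW} and for $a>1/2$ in \cite{CDL}, where the remaining cases were conjectured.

\begin{thm}\label{thm:dirichlet}
Let $0<a<1$. A random sequence in $\D^d$ is Carleson for $D^a_d$ with probability $1$ if $\sum_mN_m2^{-(1-a)|m|}<\infty$, and with probability $0$ otherwise.
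\end{thm}

Finally, consider the Hardy space $H^2(\B_d)$ on the unit ball, with kernel $(1-\langle z,\lambda\rangle)^{-d}$. Here a random sequence is $\lambda_n:=r_n\xi_n$, with $r_n\in(0,1)$ fixed and $(\xi_n)_n$ independent and uniform on $\partial\B_d$, and $N_m:=\#\{n:2^{-m-1}\le1-r_n<2^{-m}\}$ for $m\in\N$. We recover \cite[Theorem 1.3]{CDL}, without the results of Massaneda \cite{Massaneda} and of \cite{DWW} on which its original proof depends.

\begin{thm}\label{thm:ball}
A random sequence in $\B_d$ is Carleson for $H^2(\B_d)$ with probability $1$ if $N_m\le C2^{d(1-\varepsilon)m}$ for some $\varepsilon,C>0$ and all $m$, and with probability $0$ otherwise.
\end{thm}

Section \ref{sec:clusters} proves the necessity in Theorem \ref{thm:polydisc}, and Sections \ref{sec:schur} and \ref{sec:szego} prove the sufficiency. These parts form a complete proof and quote no result from the papers above. Theorems \ref{thm:dirichlet} and \ref{thm:ball} are proved in Sections \ref{sec:dirichlet} and \ref{sec:ball}.

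\subsection{Notation}
The set $\N$ contains $0$. We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on fixed parameters such as $d$, $a$ and $\varepsilon$, and $f\simeq g$ if also $g\lesssim f$. The symbol $f\sim g$ stands for $f/g\to1$. Vectors $(v_n)_n$ form a \emph{Bessel system} if $\sum_n|\langle f,v_n\rangle|^2\le C\|f\|^2$ for some $C$ and all $f$.

\section{Clusters of Random Points}\label{sec:clusters}

\subsection{A Birthday Estimate}
We need the following standard form of the birthday problem.

\begin{lem}\label{lem:birthday}
Fix an integer $M\ge1$ and $\kappa>0$. Throw at least $B^{1-1/(2M)}$ points independently, so that each point lands in each of $B$ disjoint boxes with probability $q$, where $\kappa\le Bq\le1$. As $B\to\infty$, the probability that some box receives at least $M$ points tends to $1$.
\end{lem}

\begin{proof}
Keep only $N:=\lceil B^{1-1/(2M)}\rceil$ points, and let $U$ be the number of boxes that receive exactly $M$ of them. Then $Nq\to0$ and
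\[
\nu:=B\binom NMq^M\sim\frac{B(Nq)^M}{M!}\ge\frac{\kappa^M\sqrt B}{M!}\to\infty.
\]
Moreover,
\[
\E U=\nu(1-q)^{N-M}\sim\nu,\qquad \E\big(U(U-1)\big)\le B^2\binom NM^2q^{2M}=\nu^2.
\]
By the Cauchy--Schwarz inequality, $\p(U>0)\ge(\E U)^2/\E(U^2)\ge(\E U)^2/(\nu^2+\nu)\to1$.
\end{proof}

\subsection{Clusters in the Polydisc}\label{sec:necessity}

\begin{proof}[Proof of Theorem \ref{thm:polydisc}, necessity]
Suppose that the growth condition fails for all $\varepsilon,C>0$. If some $N_m$ is infinite, then \eqref{eqn:CS} fails for $f=1$. Otherwise, fix $M\ge1$. There are infinitely many $m$ with $N_m\ge2^{(1-1/(2M))|m|}$. For such an $m$, cut $\T^d$ into $B=2^{|m|}$ equal boxes whose $i$-th side is an arc of length $2\pi2^{-m_i}$. If $\lambda_n,\lambda_j\in A_m$ and $\xi_n,\xi_j$ lie in the same box, then
\[
|1-\overline{\lambda_n^i}\lambda_j^i|\le(1-r_n^i)+(1-r_j^i)+|\xi_n^i-\xi_j^i|\le9\cdot2^{-m_i},
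\]
and therefore
\[
|\langle\hat k_n,\hat k_j\rangle|=\prod_{i=1}^d\frac{\sqrt{(1-|\lambda_n^i|^2)(1-|\lambda_j^i|^2)}}{|1-\overline{\lambda_n^i}\lambda_j^i|}\ge18^{-d}.
\]
If one box contains the arguments of $M$ points of $\Lambda$ in $A_m$, we test \eqref{eqn:CS} on the normalized kernel at one of them and get $C(\Lambda)\ge18^{-2d}M$. Letting $|m|\to\infty$ in Lemma \ref{lem:birthday}, with $q=1/B$, shows that this inequality has probability $1$. As $M$ is arbitrary, $C(\Lambda)=\infty$ almost surely.
\end{proof}

\section{Bounded Random Gramians in the Polydisc}

\subsection{A Random Schur Test}\label{sec:schur}

\begin{prop}\label{prop:schur}
Let $0<\delta<1$, and let $(w_n)_n$ be a summable deterministic sequence in $(0,1]$. Given random vectors $(v_n)_n$ in a Hilbert space, define $K_{nj}$ by $|\langle v_n,v_j\rangle|=\sqrt{w_nw_j}\,K_{nj}$. Assume that
\begin{itemize}
\item[(a)] $K_{nj}\le\min(1/w_n,1/w_j)$ for all $n$ and $j$;
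\item[(b)] for each $n$, the variables $(K_{nj})_{j\ne n}$ are independent;
\item[(c)] $C_0:=\sup_n\sum_{j\ne n}w_j^{1-\delta}\,\E K_{nj}<\infty$.
\end{itemize}
Then $(v_n)_n$ is almost surely a Bessel system.
\end{prop}

\begin{proof}
Take the weights $p_n:=w_n^{1/2-\delta}$, and set
\[
X_{nj}:=|\langle v_n,v_j\rangle|\,\frac{p_j}{p_n}=w_n^\delta w_j^{1-\delta}K_{nj},\qquad Y_n:=\sum_{j\ne n}X_{nj}.
\]
By (a), $0\le X_{nj}\le1$. By (c), $\E Y_n\le C_0w_n^\delta$, so each $Y_n$ is almost surely finite. Let $t:=w_n^{-\delta}\ge1$. Convexity gives $t^x\le1+tx$ for $x\in[0,1]$, so (b) yields
\[
\E\,t^{Y_n}\le\prod_{j\ne n}(1+t\,\E X_{nj})\le e^{t\,\E Y_n}\le e^{C_0}.
\]
By Markov's inequality,
\[
\p(Y_n>1/\delta)\le e^{C_0}t^{-1/\delta}=e^{C_0}w_n.
\]
These probabilities are summable, so $Y:=\sup_nY_n$ is almost surely finite by the Borel--Cantelli lemma.

It remains to run the Schur test. For finitely supported scalars $(\alpha_n)_n$, the inequality $2|\alpha_n\alpha_j|\le|\alpha_n|^2p_j/p_n+|\alpha_j|^2p_n/p_j$ gives
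\[
\Big\|\sum_n\alpha_nv_n\Big\|^2\le\sum_{n,j}|\alpha_n\alpha_j|\,|\langle v_n,v_j\rangle|\le\sum_n|\alpha_n|^2\sum_jX_{nj}\le(1+Y)\sum_n|\alpha_n|^2.
\]
By duality, $\sum_n|\langle f,v_n\rangle|^2\le(1+Y)\|f\|^2$ for every $f$.
\end{proof}

\subsection{The Szeg\H{o} Kernel}\label{sec:szego}
For $0\le\rho\le1$, the quantity $|1-\rho e^{i\theta}|$ is at least $|\sin\theta|$ when $|\theta|\le\pi/2$, and at least $1$ when $\pi/2\le|\theta|\le\pi$. In both cases it is at least $|\theta|/\pi$. Hence
\begin{equation}\label{eqn:integral}
\frac1{2\pi}\int_{-\pi}^\pi\frac{d\theta}{|1-\rho e^{i\theta}|^{1-\eta}}\le\int_0^1x^{\eta-1}\,dx=\frac1\eta,\qquad0<\eta<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:polydisc}, sufficiency]
Suppose that $N_m\le C2^{(1-\varepsilon)|m|}$, where we may take $\varepsilon<1$. Put $\delta:=\varepsilon/3$ and $w_n:=\prod_i(1-r_n^i)$. Then
\[
\sum_nw_n\le\sum_nw_n^{1-2\delta}\le\sum_mN_m2^{-(1-2\delta)|m|}\le C\sum_m2^{-\delta|m|}<\infty.
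\]
Since $\|s_{\lambda_n}\|^{-2}\le2^dw_n$, it suffices to apply Proposition \ref{prop:schur} to $v_n:=\sqrt{w_n}\,s_{\lambda_n}$, for which
\[
K_{nj}=\prod_{i=1}^d|1-\overline{\lambda_n^i}\lambda_j^i|^{-1}.
\]
Condition (a) holds because $|1-\overline{\lambda_n^i}\lambda_j^i|\ge\max(1-r_n^i,1-r_j^i)$. Condition (b) holds because, for fixed $n$, the variables $\overline{\xi_n^i}\xi_j^i$ with $j\ne n$ and $1\le i\le d$ are independent and uniform on $\T$. Finally, (a) and \eqref{eqn:integral} give
\[
\E K_{nj}\le w_j^{-\delta}\,\E\big(K_{nj}^{1-\delta}\big)\le\delta^{-d}w_j^{-\delta},\qquad j\ne n,
\]
so (c) holds with $C_0\le\delta^{-d}\sum_jw_j^{1-2\delta}$.
\end{proof}

The proof of Theorem \ref{thm:polydisc} is now complete.

\subsection{Dirichlet-type Kernels}\label{sec:dirichlet}
In Theorem \ref{thm:dirichlet} the hypothesis leaves no power of $w_j$ to spare. We gain one by removing the low frequencies of each kernel. Truncating in the monomial basis, where the expected frame operator is diagonal, is an idea taken from \cite[Section 4]{CDL}.

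\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
Let $k$ be the kernel of $D^a_d$ and put $w_n:=\prod_i(1-r_n^i)^{1-a}\simeq\|k_{\lambda_n}\|^{-2}$. The series in the statement is comparable to $W:=\sum_nw_n$. If $W=\infty$, then \eqref{eqn:CS} fails for $f=1$, so assume $W<\infty$.

Write $g(\zeta):=(1-\zeta)^{a-1}=\sum_{l\ge0}c_l\zeta^l$. The coefficients decrease from $c_0=1$, and $c_l\simeq(l+1)^{-a}$. For $l\in\N^d$ let $c_l:=\prod_ic_{l_i}$. The functions $e_l:=\sqrt{c_l}\,z^l$ form an orthonormal basis of $D^a_d$, and $k_\lambda=\sum_l\sqrt{c_l}\,\overline\lambda{}^{\,l}e_l$. Split
\[
\sqrt{w_n}\,k_{\lambda_n}=u_n+v_n,
\]
where $u_n$ collects the terms with $\max_il_i<R_n:=\lceil w_n^{-1/(2d)}\rceil$. It suffices to show that $(u_n)_n$ and $(v_n)_n$ are almost surely Bessel systems.

\emph{Low frequencies.} We have $\|u_n\|^2\le w_nR_n^d\le2^d\sqrt{w_n}$. The operators $P_n:=\langle\,\cdot\,,u_n\rangle u_n$ are independent, and $\E P_n$ is diagonal in the basis $(e_l)_l$, with entries in $[0,w_n]$. By independence,
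\[
\E\Big\|\sum_{n\le N}(P_n-\E P_n)\Big\|_{HS}^2\le\sum_{n\le N}\E\|u_n\|^4\le4^dW.
\]
Thus $\E\|\sum_{n\le N}P_n\|\le W+2^d\sqrt W$ for every $N$. By monotone convergence, $\sup_N\|\sum_{n\le N}P_n\|$ is almost surely finite, which is the Bessel property of $(u_n)_n$.

\emph{High frequencies.} We apply Proposition \ref{prop:schur} with $\delta:=a/(4d)$. Given $n$ and $j$, set $\zeta^i:=\overline{\lambda_n^i}\lambda_j^i$, $R:=\max(R_n,R_j)$ and $h(\zeta):=\sum_{l\ge R}c_l\zeta^l$. Then
\[
K_{nj}=\Big|\sum_{\max_il_i\ge R}c_l\prod_i(\zeta^i)^{l_i}\Big|=\Big|\prod_ig(\zeta^i)-\prod_i\big(g(\zeta^i)-h(\zeta^i)\big)\Big|.
\]
The first expression is at most $\prod_i(1-r_n^ir_j^i)^{a-1}$, which gives (a), and (b) holds as before. To check (c), let $j\ne n$. Since the coefficients decrease to $0$,
\[
|(1-\zeta)h(\zeta)|=\Big|c_R\zeta^R-\sum_{l>R}(c_{l-1}-c_l)\zeta^l\Big|\le2c_R\lesssim w_j^{2\delta},\qquad\zeta\in\D.
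\]
With $\eta:=(1-a)\delta$ we have $|1-\zeta^i|^{-\eta}\le w_j^{-\delta}$, so \eqref{eqn:integral} gives $\E|1-\zeta^i|^{-1}\le w_j^{-\delta}/\eta$. Hence $\E|h(\zeta^i)|\lesssim w_j^\delta$, while $\E|g(\zeta^i)|\le1/a$ by \eqref{eqn:integral}. When the second expression for $K_{nj}$ is expanded, every term contains a factor $h$. As the $\zeta^i$ are independent, $\E K_{nj}\lesssim w_j^\delta$, and (c) follows from $W<\infty$.
\end{proof}

\section{Random Sequences in the Unit Ball}\label{sec:ball}

Let $\sigma$ be the uniform probability measure on $\partial\B_d$. We use two facts from \cite[Propositions 1.4.10, 5.1.2 and 5.1.4]{Rudin}. First,
\begin{equation}\label{eqn:integralball}
\sup_{z\in\B_d}\int_{\partial\B_d}\frac{d\sigma(\xi)}{|1-\langle z,\xi\rangle|^{d(1-\delta)}}<\infty,\qquad0<\delta<1.
\end{equation}
Second, $|1-\langle\xi,\xi'\rangle|^{1/2}$ is a unitarily invariant metric on $\partial\B_d$, and its balls of radius $t\le\sqrt2$ have measure $\simeq t^{2d}$.

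\begin{proof}[Proof of Theorem \ref{thm:ball}]
Suppose that $N_m\le C2^{d(1-\varepsilon)m}$ with $\varepsilon<1$. Put $\delta:=\varepsilon/3$ and $w_n:=(1-r_n)^d\simeq\|k_{\lambda_n}\|^{-2}$, so that $\sum_nw_n^{1-2\delta}<\infty$. For $v_n:=\sqrt{w_n}\,k_{\lambda_n}$ we have $K_{nj}=|1-\langle\lambda_n,\lambda_j\rangle|^{-d}$, and condition (a) of Proposition \ref{prop:schur} is clear. Given $\xi_n$, the variables $(K_{nj})_{j\ne n}$ are independent, and by unitary invariance their laws do not depend on $\xi_n$. This gives (b). By (a) and \eqref{eqn:integralball}, $\E K_{nj}\le w_j^{-\delta}\,\E(K_{nj}^{1-\delta})\lesssim w_j^{-\delta}$ for $j\ne n$, which gives (c). So $\Lambda$ is almost surely Carleson.

Now suppose that the growth condition fails. As in Section \ref{sec:necessity}, we may assume that every $N_m$ is finite. Fix $M\ge1$. For $m\ge1$, take as boxes a maximal family of disjoint balls of radius $2^{-m/2}$ in $\partial\B_d$, say $B$ of them. They have a common measure $q\simeq2^{-dm}$, and the doubled balls cover the sphere, so $1\lesssim Bq\le1$. For infinitely many $m$ we have $N_m\ge2^{d(1-1/(4M))m}\ge B^{1-1/(2M)}$. If $\lambda_n$ and $\lambda_j$ are both counted by $N_m$ and $\xi_n,\xi_j$ lie in the same box, then
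\[
|1-\langle\lambda_n,\lambda_j\rangle|\le(1-r_n)+(1-r_j)+|1-\langle\xi_n,\xi_j\rangle|\le6\cdot2^{-m},
\]
so $|\langle\hat k_n,\hat k_j\rangle|\ge12^{-d}$. Lemma \ref{lem:birthday} gives $C(\Lambda)\ge12^{-2d}M$ almost surely, and $M$ is arbitrary.
\end{proof}

\end{document}
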